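\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Bounding all three active--sterile mixing angles by the resonance dip at a future neutrino telescope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the absence of a resonance dip at a neutrino telescope constrains $\theta_{14}$, $\theta_{24}$ and $\theta_{34}$ simultaneously. The earlier shower analysis of Wang and Yasuda constrained $\theta_{14}$ on the assumption $\theta_{24}=\theta_{34}=0$. Let $\eta=1-|U_{s4}|^2$. For uniform matter without absorption, we prove that across the dip each resonant flavor $\alpha$ suffers at least the fraction $|U_{\alpha4}|^2/\eta$ of the two-flavor loss at $\sin^2\theta=\eta$. The inequality is sharp, holds to all orders in the three angles, and covers both atmospheric and astrophysical neutrinos. In particular, astrophysical $\bar\nu_\tau$ probe $\theta_{34}$ even when $\theta_{24}=0$. We give an analytic estimate for an ideal detector with 300 Gton\,yr at $\Delta m^2_{41}=7$ eV$^2$. Showers alone reach $|U_{e4}|^2+|U_{\tau4}|^2<0.015$ if $\theta_{24}=0$. Showers and starting tracks reach $\eta<0.020$ with all angles free. The best present limit on $|U_{\tau4}|^2$ is about 0.035.
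\end{abstract}

\section{Introduction}
\label{sec1}

Short-baseline anomalies have motivated many searches for a fourth, mostly sterile, neutrino at the eV scale. In the (3+1)-scheme its effects depend on $\Delta m^2_{41}$ and on the elements $U_{\alpha4}$. The 90\% CL limits collected in Ref.~\cite{BL} are
\begin{equation}
|U_{e4}|^2<0.017,\qquad |U_{\mu4}|^2<0.024,\qquad |U_{\tau4}|^2\lesssim0.035\ \text{at best}.
\label{present}
\end{equation}
DeepCore finds $|U_{\tau4}|^2<0.057$ with $|U_{\mu4}|^2$ free \cite{DC}. KATRIN gives a direct limit on $|U_{e4}|^2$ which tightens at large $\Delta m^2_{41}$ \cite{KATRIN}.

The matter of the Earth enhances active--sterile conversion at TeV energies and produces a dip in the spectrum \cite{NPZ}. Its effect on showers was studied in Ref.~\cite{EHP}. Wang and Yasuda \cite{WY} found that a telescope ten times as large as IceCube, running for ten years, could use showers to improve the limit on $\theta_{14}$ for $\Delta m^2_{41}$ between 1 and 100 eV$^2$. They set $\theta_{24}=\theta_{34}=0$ and expected small values of these angles to matter little. Their analytic formulae cover that case and the case $\theta_{14}=0$.

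The assumption needs justification, because the large atmospheric $\nu_\mu$ flux can feed the shower sample. Akhmedov \cite{Akh} gave an approximate two-flavor description in which $\nu_\mu\to\nu_e$ transitions make the dip shallower. Smithers et al.\ \cite{Smi} used such appearance as the signal, and found sensitivity to $\theta_{14}$ and $\theta_{34}$ only for $\theta_{24}\neq0$. Exact four-flavor probabilities in uniform matter are known \cite{Yas,Li}, but they do not show by inspection how deep the dip must be.

Earth effects on astrophysical flavor ratios were discussed in Refs.~\cite{RSW,WY}, and the formulae of Ref.~\cite{WY} contain the $\bar\nu_\tau$ dip. Recently Bustamante and Liu \cite{BL} forecast $|U_{\tau4}|^2<0.12$--$0.14$ by 2050 from the flavor composition. They estimated the resonance after averaging over energy and direction, and left it out of their limits.

In this article we remove the assumption on $\theta_{24}$ and $\theta_{34}$. We prove two exact inequalities, Eqs.~(\ref{atm}) and (\ref{ast}), which bound the general problem by a two-flavor one. We then use them to turn the dip search into a limit on the total active--sterile mixing. The inequalities are proved under the assumptions of Section~\ref{sec3}. The sensitivities are estimates for an idealized detector, evaluated by hand without a simulation.

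Section~\ref{sec2} fixes the notation and the fluxes. Section~\ref{sec3} states the inequalities, Section~\ref{sec4} applies them, and Section~\ref{sec5} concludes. The derivations are in Appendices~\ref{appA}--\ref{appC}.

\section{Preliminaries}
\label{sec2}

\subsection{(3+1)-scheme}

Above about 1 TeV only $\Delta m^2_{41}>0$ is relevant for terrestrial baselines. The phases of $U_{\alpha4}$ can then be absorbed in the flavor states. We write
\begin{equation}
u_\alpha=|U_{\alpha4}|,\qquad \Delta=\frac{\Delta m^2_{41}}{2E},\qquad
\eta=\sin^2\theta=u_e^2+u_\mu^2+u_\tau^2=1-u_s^2,
\end{equation}
with $0<\eta<1$. In the basis $(\nu_e,\nu_\mu,\nu_\tau,\nu_s)$ the Hamiltonian is
\begin{equation}
\Delta\,uu^T\pm\diag(A_e-A_s,\,-A_s,\,-A_s,\,0),
\label{H4}
\end{equation}
where $A_e=\sqrt2G_FN_e$ and $A_s=G_FN_n/\sqrt2$. The upper sign is for neutrinos and the lower sign for antineutrinos. In the Earth $A_e>A_s$. We denote the evolution matrix over a baseline $L$ by $S$.

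Define $u_a^2=u_\mu^2+u_\tau^2$ and $\nu_a=(u_\mu\nu_\mu+u_\tau\nu_\tau)/u_a$, taking any combination if $u_a=0$. The orthogonal combination of $\nu_\mu$ and $\nu_\tau$ decouples \cite{Akh}. In both modes the remaining three states $(\nu_+,\nu_s,\nu_-)$ obey
\begin{equation}
H=\Delta\,vv^T+\diag(V,0,-W),\qquad v=(u_+,u_s,u_-)^T,\qquad V,W>0,
\label{H3}
\end{equation}
with the following assignments:
\begin{center}
\begin{tabular}{lcccc}
 & $\nu_+$ & $\nu_-$ & $V$ & $W$\\ \hline
neutrinos & $\nu_e$ & $\nu_a$ & $A_e-A_s$ & $A_s$\\
antineutrinos & $\bar\nu_a$ & $\bar\nu_e$ & $A_s$ & $A_e-A_s$
\end{tabular}
\end{center}
We call $\nu_e$, $\bar\nu_\mu$ and $\bar\nu_\tau$ the \emph{resonant} flavors.

\subsection{Fluxes and event samples}

Atmospheric neutrinos start as an incoherent mixture of $\nu_e$ and $\nu_\mu$.

For astrophysical neutrinos we follow Ref.~\cite{WY}. The flux is isotropic, contains equal numbers of neutrinos and antineutrinos, and has the source ratio $1:2:0$. It arrives as an incoherent mixture of mass eigenstates. The three light states are about equally populated \cite{LP}, and $\nu_4$ has the relative population $u_e^2+2u_\mu^2$. We therefore adopt the density matrix
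\begin{equation}
\rho=F\,(1-\zeta\,uu^T),\qquad \zeta=1-u_e^2-2u_\mu^2,
\label{rho}
\end{equation}
and consider mixing small enough that $\zeta>0$.

Let $c_\alpha$ be the probability that a charged-current (CC) interaction of flavor $\alpha$ enters the sample. We use two samples.
\begin{itemize}
\item[(A)] Showers only, with $\theta_{24}=0$ and arbitrary $\theta_{14},\theta_{34}$. Here $(c_e,c_\mu,c_\tau)=(1,0,0.83)$, where 0.83 is the fraction of tau decays without a muon.
\item[(B)] Showers and starting tracks together, with all angles arbitrary. Here $(c_e,c_\mu,c_\tau)=(1,1,1)$.
\end{itemize}

\section{Analytical treatment}
\label{sec3}

As in the analytic part of Ref.~\cite{WY}, we take the density constant and neglect absorption, which is treated in Appendix~\ref{appC}. Our reference is the two-flavor conversion probability at the \emph{total} mixing $\eta$:
\begin{equation}
P_2=\eta(1-\eta)\,\Delta^2L^2\sinc^2\frac{\Omega_\eta L}{2},\qquad
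\Omega_\eta^2=(\Delta+V)^2-4\Delta V(1-\eta),
\label{P2}
\end{equation}
where $\sinc z=\sin z/z$. The main lobe of the resonance is the region
\begin{equation}
\Omega_\eta L\le2\pi .
\label{lobe}
\end{equation}

\subsection{Atmospheric neutrinos}

In the region (\ref{lobe}), every resonant flavor satisfies, for arbitrary mixing angles and CP phases,
\begin{equation}
\boxed{\;P(\nu_\alpha\to\nu_s)\ \ge\ \frac{u_\alpha^2}{\eta}\,P_2\;}
\label{atm}
\end{equation}
(see Appendix~\ref{appB}). Equality holds when $u_-=0$, which covers both cases solved in Ref.~\cite{WY}.

Appearance cannot undo this loss in either sample.
\begin{itemize}
\item In (A), $\nu_\mu$ decouples. A $\nu_e$ loses the weight $P(\nu_e\to\nu_s)+0.17P(\nu_e\to\nu_\tau)$.
\item In (B), transitions among active flavors leave the rate unchanged. Each initial flavor loses exactly $P(\nu_\alpha\to\nu_s)$.
\end{itemize}
Thus the atmospheric deficit is non-negative in each mode, and it is at least the flux-weighted sum of the right-hand sides of Eq.~(\ref{atm}). The non-negativity uses only unitarity and holds for any density profile.

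\subsection{Astrophysical neutrinos}

By Eq.~(\ref{rho}), the flux of flavor $\alpha$ at the detector is $F(1-\zeta|(Su)_\alpha|^2)$ for any profile. For down-going neutrinos it is $F(1-\zeta u_\alpha^2)$. The up-going flux is therefore smaller by $F\zeta D_\alpha$, where
\begin{equation}
D_\alpha=|(Su)_\alpha|^2-u_\alpha^2\ \ge\ -u_\alpha^2 .
\label{D}
\end{equation}
We use this elementary bound for the non-resonant flavors. For every resonant flavor, in the region (\ref{lobe}),
\begin{equation}
\boxed{\;D_\alpha\ \ge\ \frac{u_\alpha^2}{\eta}\,\frac{V}{\Delta}\,P_2\;}
\label{ast}
\end{equation}
again with equality when $u_-=0$ (see Appendix~\ref{appB}). The factor $(V/\Delta)P_2$ is the two-flavor expression familiar from the day--night effect of solar neutrinos.

The fractions $u_\alpha^2/\eta$ of the three resonant flavors add up to one, and for $N_e=N_n$ their resonances coincide. However $\eta$ is shared among the flavors, a dip must therefore appear. In particular, $\theta_{34}$ alone produces a dip in the showers, because the astrophysical flux already contains $\bar\nu_\tau$.

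\subsection{The effect of the non-resonant mixing}

When $u_-\gg u_+$, a more detailed statement is useful. Let $-W+d$ be the lowest eigenvalue of $H$, and let $\Omega$ be the splitting of the other two. Appendix~\ref{appA} shows that
\begin{equation}
\Omega^2=(\Delta-d-V)^2+4\Delta Vu_+^2\,\frac{V+W}{V+W-d},\qquad
0\le d\le u_-^2\min\Big\{\Delta,\frac{W}{1-u_+^2}\Big\}.
\label{Omega}
\end{equation}
For every baseline and every resonant flavor,
\begin{align}
D_\alpha&\ge u_\alpha^2u_s^2\,\Delta VL^2\sinc^2\frac{\Omega L}{2},
\label{astL}\\
\sqrt{P(\nu_\alpha\to\nu_s)}&\ge u_\alpha u_s\,\Delta L\Big(\Big|\sinc\frac{\Omega L}{2}\Big|-\frac dV\Big).
\label{atmL}
\end{align}
Hence $\theta_{24}$ and $\theta_{34}$ displace the $\nu_e$ resonance by a relative amount of at most about $u_a^2$, and weaken it only at relative order $u_a^2$. This confirms the expectation of Ref.~\cite{WY} for the probabilities, for every $\Delta m^2_{41}$.

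\section{Analysis of shower and starting-track events}
\label{sec4}

We count only the astrophysical deficit as signal. By Section~\ref{sec3}, the atmospheric deficit can only add to it. The exposure $X$ is the fiducial mass times the running time, in Gton\,yr, at full efficiency. A 30 km$^3$ telescope such as the proposed HUNT would have $X\simeq300$ after ten years.

\subsection{Numbers of events}

\subsubsection{Zenith bins and energy windows}

We use a core bin C and a mantle bin M. Each is represented by a uniform chord with $V=W$ and phase $\phi=VL$, with the column depth of the Preliminary Reference Earth Model \cite{PREM}.
\begin{center}
\begin{tabular}{cccccc}
bin & $-\cos\Theta$ & solid angle $\Sigma$ & $L$ (km) & column (g/cm$^2$) & $\phi$\\ \hline
C & 0.84--1 & 1.005 & 11720 & $8.3\times10^9$ & 7.0\\
M & 0.60--0.84 & 1.508 & 9170 & $3.9\times10^9$ & 3.7
\end{tabular}
\end{center}
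For the real core chord, $\int V dx$ is about 7.0 for neutrinos and 8.5 for antineutrinos. We have taken the smaller value.

Put $\delta=(\Delta-V\cos2\theta)L/2$ and $\epsilon=\phi\sin\theta\cos\theta$. Then
\begin{equation}
\frac{\Omega_\eta L}{2}=\sqrt{\delta^2+\epsilon^2},\qquad
\frac V\Delta P_2=\epsilon^2\Big(\cos2\theta+\frac{2\delta}{\phi}\Big)\sinc^2\sqrt{\delta^2+\epsilon^2}.
\end{equation}
In each bin we count the events with $|\delta|\le1.4$. We consider $\eta\le0.075$, roughly the sum of the limits (\ref{present}), so the windows lie inside the region (\ref{lobe}). The uniform average over a window is
\begin{equation}
\bar D(\eta)=\epsilon^2\cos2\theta\ \frac1{1.4}\int_0^{1.4}\sinc^2\sqrt{\delta^2+\epsilon^2}\;d\delta .
\label{Dbar}
\end{equation}
Table~\ref{tabD} lists its values.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccc}
$\eta$ & 0.005 & 0.010 & 0.015 & 0.020 & 0.030 & 0.050 & 0.075\\ \hline
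$\bar D_{\rm C}$ & 0.180 & 0.326 & 0.441 & 0.531 & 0.646 & 0.70 & 0.60\\
$\bar D_{\rm M}$ & 0.054 & 0.103 & 0.149 & 0.191 & 0.265 & 0.38 & 0.47
\end{tabular}
\caption{The mean depth of the dip, Eq.~(\ref{Dbar}), by Simpson's rule.}
\label{tabD}
\end{table}

\subsubsection{Rates}

For the astrophysical flux we take IceCube's combined fit \cite{ICflux}, the lower of its two broken power laws. Per flavor, and for $\nu+\bar\nu$,
\begin{equation}
E^2F_{\rm ast}=1.77\times10^{-8}\,(E/100\ {\rm TeV})^{-0.74}\ {\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}
\end{equation}
above 24.5 TeV, with $F_{\rm ast}\propto E^{-1.31}$ below. We approximate the cross sections of Ref.~\cite{Gandhi}, averaged over $\nu$ and $\bar\nu$, and the atmospheric $\nu_\mu+\bar\nu_\mu$ flux of Ref.~\cite{Chirkin}, by
\begin{align}
\sigma_{CC}&=0.85\times10^{-34}\,(E/30\ {\rm TeV})^{0.7}\ {\rm cm^2},\qquad \sigma_{\rm tot}=1.37\,\sigma_{CC},\\
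E^2F_\mu^{\rm atm}&=\frac{8.5\times10^{-8}}{|\cos\Theta|}\,(E/30\ {\rm TeV})^{-1.7}\ {\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}} .
\end{align}

One Gton\,yr is $1.90\times10^{46}$ nucleon\,s. The astrophysical CC rate per flavor, per steradian and per unit $\ln E$ is therefore $n=1.90\times10^{46}EF_{\rm ast}\sigma_{CC}$. Above the break $n$ is nearly proportional to $1/E$, so the events are uniformly distributed in $\delta$.

We evaluate slowly varying factors at $E_j=\Delta m^2_{41}/(2V_j)$. Absorption is included as a factor $e^{-\Lambda_j}$, where $\Lambda_j$ is the optical depth. The number of astrophysical CC events per flavor in window $j$ is then
\begin{equation}
N_j=X\,\Sigma_j\,\frac{5.6}{\phi_j}\,n(E_j)\,e^{-\Lambda_j}.
\end{equation}
After absorption about 54\% of these events come from neutrinos and 46\% from antineutrinos.

The total count is $b_jN_j$. With $r=F_\mu^{\rm atm}/F_{\rm ast}$ we take
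\begin{equation}
b=2.4+0.2\,r\quad\text{in (A)},\qquad b=3.4+1.1\,r\quad\text{in (B)}.
\end{equation}
The constant terms contain $\sum c_\alpha$ and an allowance for neutral-current and misidentified events. The coefficient 0.2 rounds up the product of a flux ratio $\nu_e/\nu_\mu\simeq0.04$ and the ratio $860/198$ of all atmospheric showers to $\nu_e$ CC showers in the sample used in Ref.~\cite{WY}. We ignore the depletion of these backgrounds. The inputs are collected in Table~\ref{tabN}.

\begin{table}[h]
\centering
\begin{tabular}{cc|ccccc}
$\Delta m^2_{41}$ (eV$^2$) & bin & $E_j$ (TeV) & $n$ & $\Lambda$ & $N/X$ & $r$\\ \hline
3.5 & C & 14.9 & 2.36 & 0.36 & 1.33 & 8.6\\
7 & C & 29.7 & 2.35 & 0.58 & 1.06 & 2.2\\
7 & M & 44.0 & 1.56 & 0.36 & 2.49 & 1.9\\
14 & C & 59.4 & 1.14 & 0.94 & 0.36 & 1.1\\
14 & M & 88.0 & 0.76 & 0.58 & 0.97 & 1.0
\end{tabular}
\caption{Inputs for the windows. At 3.5 eV$^2$ we omit bin M, which straddles the spectral break. Bin C then lies below the break, where the use of central values is accurate to about 10\%.}
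\label{tabN}
\end{table}

\subsubsection{The guaranteed deficit}

We add the resonant bound (\ref{ast}) and the non-resonant bound (\ref{D}) for each flavor. The deficit in window $j$ is then at least $N_js_j$, with
\begin{equation}
s=\frac{\zeta}{\eta}\Big[u_e^2\,g_e+(c_\mu u_\mu^2+c_\tau u_\tau^2)\,g_a\Big],\qquad
\begin{aligned}
g_e&=0.54\,\bar D-0.46\,\eta,\\
g_a&=0.46\,\bar D-0.54\,\eta .
\end{aligned}
\label{s}
\end{equation}
In our range $g_a>0$ and $g_e\ge(0.54/0.46)\,g_a$. In (A) this gives
\[
s\ge0.83\,g_a\,(1-u_e^2)(1+0.41\,u_e^2/\eta),
\]
and the product of the two brackets is at least one. In (B) we use $\zeta\ge1-2\eta$. Therefore
\begin{equation}
s\ge0.83\,g_a(\eta)\quad\text{in (A)},\qquad s\ge(1-2\eta)\,g_a(\eta)\quad\text{in (B)}.
\label{smin}
\end{equation}
These bounds depend on $\eta$ alone, so no scan over the individual angles is needed to constrain it.

\subsection{$\chi^2$}

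We normalize each window to the down-going events in the same energy range with $\cos\Theta>0.1$, a solid angle of 5.65 sr. These neutrinos have no appreciable Earth effect and, at the energies used, no appreciable oscillation in the atmosphere. The astrophysical spectrum thus need not be known in advance. We do assume that the standard ratio $\kappa_j$ of up-going to down-going counts is known.

Let $K_j$ and $M_j$ be the up-going and down-going counts, and define
\[
T=\sum_j\frac{s_j}{b_j}\,(\kappa_jM_j-K_j).
\]
Its mean vanishes without sterile mixing. With sterile mixing it is at least $Q=\sum_jN_js_j^2/b_j$.

The up-going counts contribute $Q$ to the variance. The down-going samples overlap, but by the Cauchy--Schwarz inequality they contribute at most $Q\sum_j\kappa_j$. Since $\kappa_j\le\Sigma_je^{-\Lambda_j}/5.65$, this sum is below 0.3 in all our cases. In the Gaussian approximation, the absence of a dip therefore gives
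\begin{equation}
\chi^2\ \ge\ \frac1{1.3}\sum_j\frac{N_j\,s_j^2}{b_j}.
\label{chi}
\end{equation}

\subsection{Sensitivity}

We require $\chi^2\ge2.71$, the 90\% CL threshold for one parameter at fixed $\Delta m^2_{41}$, as in Ref.~\cite{BL}. The two-parameter threshold 4.61 of Ref.~\cite{WY} would multiply all exposures by 1.7.

As an example, take sample (A) with $\Delta m^2_{41}=7$ eV$^2$ and $\eta=0.015$. Then $g_a=0.195$ in bin C and 0.060 in bin M, and
\begin{equation}
\chi^2\ge\frac{0.83^2X}{1.3}\left(\frac{1.06\times0.195^2}{2.83}+\frac{2.49\times0.060^2}{2.78}\right)=0.0093\,X ,
\end{equation}
which is 2.8 for $X=300$.

Table~\ref{tabR} gives the results. The limits on $\eta$ follow from Eq.~(\ref{smin}). Those on $|U_{e4}|^2$ follow from Eq.~(\ref{s}) by minimizing over the other mixing elements. For the tabulated entries the minimum occurs when those elements vanish.

\begin{table}[h]
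\centering
\begin{tabular}{cc|cc|cc}
 & & \multicolumn{2}{c|}{(A) showers, $\theta_{24}=0$} & \multicolumn{2}{c}{(B) all angles free}\\
$\Delta m^2_{41}$ (eV$^2$) & $X$ & $|U_{e4}|^2$ & $\eta$ & $|U_{e4}|^2$ & $\eta$\\ \hline
3.5 & 300 & 0.012 & 0.020 & -- & --\\
3.5 & 1000 & 0.006 & 0.009 & 0.011 & 0.015\\ \hline
7 & 100 & 0.020 & -- & -- & --\\
7 & 300 & 0.009 & 0.015 & 0.015 & 0.020\\
7 & 1000 & 0.005 & 0.007 & 0.007 & 0.009\\ \hline
14 & 300 & 0.018 & 0.035 & -- & --\\
14 & 1000 & 0.008 & 0.013 & 0.012 & 0.015
\end{tabular}
\caption{Estimated 90\% CL upper limits within the range $\eta\le0.075$. A limit on $\eta$ also bounds $|U_{\tau4}|^2$, and in (B) it bounds $|U_{\mu4}|^2$ as well. A dash means that Eq.~(\ref{chi}) gives no limit valid up to $\eta=0.075$.}
\label{tabR}
\end{table}

At $X=300$ and 7 eV$^2$, showers alone improve the limits (\ref{present}) on $|U_{e4}|^2$ and $|U_{\tau4}|^2$ by about a factor of two. The limit on $|U_{\tau4}|^2$ is about four times stronger than that of DeepCore. With starting tracks, the limit on the \emph{sum} of the three elements falls below the present limit on $|U_{\tau4}|^2$ alone.

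The limit on $|U_{\tau4}|^2$ is also about eight times stronger than the flavor forecast of Ref.~\cite{BL}. That forecast, however, applies at all masses and is based on IceCube's actual efficiency.

\section{Conclusions}
\label{sec5}

We have proved that, in uniform matter, the dip of the (3+1)-scheme with three arbitrary angles is bounded below by a two-flavor dip whose mixing is $1-|U_{s4}|^2$. This extends the analytic results of Ref.~\cite{WY} from two special cases to the whole parameter space. It also frees the $\theta_{14}$ search from assumptions about the other angles. Showers suffice for arbitrary $\theta_{34}$ when $\theta_{24}=0$, and adding starting tracks removes the condition on $\theta_{24}$.

The same search measures $\theta_{34}$ through astrophysical $\bar\nu_\tau$, without the nonzero $\theta_{24}$ required by appearance searches. For $\Delta m^2_{41}$ between 3.5 and 14 eV$^2$, our estimate matches or surpasses the best present limit on $|U_{\tau4}|^2$ at 300 Gton\,yr. It surpasses that limit by a factor of three to five at 1000 Gton\,yr.

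The numerical results have the following limitations.
\begin{itemize}
\item At 100 Gton\,yr, the nominal exposure of Ref.~\cite{WY}, our two-bin estimate does not improve on Eq.~(\ref{present}). We have not evaluated the sensitivity over the rest of the range 1--100 eV$^2$, although the inequalities apply there.
\item The inequalities are proved for uniform density without absorption. Their use for the layered Earth is an approximation, and absorption is checked only as described in Appendix~\ref{appC}.
\item We have neglected finite resolution, the energy lost in tau decay, regeneration and atmospheric muons, and we have assumed the composition (\ref{rho}). If such effects halved $\chi^2$, the limit 0.015 at 7 eV$^2$ and 300 Gton\,yr would become 0.026.
\item At the limit, the deficit in bin C is about 6\% of the showers. The ratio of up-going to down-going rates must therefore be controlled to 1--2\%.
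\end{itemize}
A detector simulation is needed to turn Table~\ref{tabR} into a forecast for a particular telescope.

\appendix

\section{Derivation of Eq.~(\ref{Omega})}
\label{appA}

If $u_+=0$, the bounds of Section~\ref{sec3} on the resonant flavors are trivial, so assume $u_+>0$. The characteristic polynomial of Eq.~(\ref{H3}) is
\begin{equation}
p(\lambda)=\lambda(\lambda-V)(\lambda+W)-\Delta\big[u_+^2\lambda(\lambda+W)+u_s^2(\lambda-V)(\lambda+W)+u_-^2\lambda(\lambda-V)\big].
\end{equation}
It satisfies
\[
p(-W)\le0,\qquad p(0)=\Delta u_s^2VW>0,\qquad p(V)=-\Delta u_+^2V(V+W)<0 .
\]
The roots therefore interlace with the potentials:
\begin{equation}
-W\le\lambda_0<0<\lambda_1<V<\lambda_2 .
\label{inter}
\end{equation}
Set $d=\lambda_0+W$ and $\Omega=\lambda_2-\lambda_1$. The trace and the determinant of $H$ give
\begin{equation}
\lambda_1+\lambda_2=\Delta+V-d,\qquad
\lambda_1\lambda_2=\Delta Vu_s^2\,\frac{W}{W-d}\ \ge\ \Delta Vu_s^2 .
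\label{sym}
\end{equation}
We also have
\[
(V-\lambda_1)(V-\lambda_2)=\frac{p(V)}{V+W-d},\qquad
\Omega^2=(\lambda_1+\lambda_2-2V)^2-4(V-\lambda_1)(V-\lambda_2).
\]
Together these give the expression for $\Omega^2$ in Eq.~(\ref{Omega}).

The lowest eigenvalue $\lambda_0$ cannot exceed any expectation value of $H$. The state $\nu_-$ gives $d\le u_-^2\Delta$. The state proportional to $u_s\nu_--u_-\nu_s$, which is orthogonal to $v$, gives $d\le u_-^2W/(1-u_+^2)$.

We need one further inequality. Since $\lambda_1>0$, we have $\Omega\le\lambda_1+\lambda_2=\Delta+V-d$. Using Eq.~(\ref{sym}),
\begin{equation}
(\Omega+d)^2\le\Omega^2+2d(\Delta+V-d)+d^2=(\Delta+V)^2-4\lambda_1\lambda_2\le\Omega_\eta^2 .
\label{gap}
\end{equation}

\section{Derivation of Eqs.~(\ref{atm}), (\ref{ast}), (\ref{astL}) and (\ref{atmL})}
\label{appB}

The state orthogonal to $\nu_a$ decouples and has no overlap with $u$. Hence $(Su)_\alpha=(u_\alpha/u_+)(Sv)_+$ and $S_{s\alpha}=(u_\alpha/u_+)S_{s+}$ for each resonant flavor. It is enough to treat $\nu_+$.

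The standard formula for the inverse of a rank-one perturbation gives
\begin{equation}
\big[(\lambda-H)^{-1}v\big]_+=u_+\frac{\lambda(\lambda+W)}{p(\lambda)},\qquad
\big[(\lambda-H)^{-1}\big]_{s+}=\Delta u_+u_s\frac{\lambda+W}{p(\lambda)} .
\end{equation}
Multiplying by $e^{-i\lambda L}$ and summing the residues, we obtain
\begin{equation}
(Sv)_+=u_+R[\lambda e^{-i\lambda L}],\qquad S_{s+}=\Delta u_+u_sR[e^{-i\lambda L}],\qquad
R[f]=\sum_{k=0}^2\frac{(\lambda_k+W)f(\lambda_k)}{p'(\lambda_k)} .
\end{equation}
Let $f_{jk}=[f(\lambda_k)-f(\lambda_j)]/(\lambda_k-\lambda_j)$, and split $\lambda_k+W=(\lambda_k-\lambda_0)+d$. The first part contributes $f_{12}$ to $R[f]$. The second contributes $d$ times the second divided difference $(f_{12}-f_{01})/(\lambda_2-\lambda_0)$. Thus
\begin{equation}
R[f]=(1+m)f_{12}-mf_{01},\qquad m=\frac{d}{\lambda_2-\lambda_0},\qquad
0\le m\le\min\Big\{\frac dV,\frac d\Omega\Big\}.
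\label{R}
\end{equation}
Below we write $z=\Omega L/2$ and $z_\eta=\Omega_\eta L/2$. By Eq.~(\ref{gap}), $z\le z_\eta$.

\subsection*{Astrophysical neutrinos}

Take $f=\lambda e^{-i\lambda L}$. With $\bar\lambda=(\lambda_1+\lambda_2)/2$,
\begin{equation}
f_{12}=e^{-i\bar\lambda L}\big(\cos z-i\bar\lambda L\sinc z\big),\qquad
|f_{12}|^2=1+\lambda_1\lambda_2L^2\sinc^2z\ \ge1 .
\end{equation}
Because $\lambda_0<0<\lambda_1$,
\[
|f_{01}|\le\frac{|\lambda_0|+\lambda_1}{\lambda_1-\lambda_0}=1 .
\]
Equation~(\ref{R}) then yields
\begin{equation}
|R[f]|\ge(1+m)|f_{12}|-m\ge|f_{12}| .
\end{equation}
It follows that $D_\alpha\ge u_\alpha^2\lambda_1\lambda_2L^2\sinc^2z$, and Eq.~(\ref{sym}) gives Eq.~(\ref{astL}). In the region (\ref{lobe}) we have $z\le z_\eta\le\pi$, so $\sinc z\ge\sinc z_\eta\ge0$. This proves Eq.~(\ref{ast}).

\subsection*{Atmospheric neutrinos}

Take $f=e^{-i\lambda L}$. Then $|f_{12}|=L|\sinc z|$ and $|f_{01}|\le L$, so that
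\begin{equation}
|R[f]|/L\ \ge\ (1+m)|\sinc z|-m .
\label{Ratm}
\end{equation}
With $m\le d/V$ this gives Eq.~(\ref{atmL}).

Now let $z_\eta\le\pi$. The function $h(z)=(1-\sinc z)/z$ is increasing on $(0,\pi]$, because
\begin{equation}
h'(z)=\frac{4\cos(z/2)}{z^3}\Big(\sin\frac z2-\frac z2\cos\frac z2\Big)\ge0 .
\end{equation}
Equations~(\ref{R}) and (\ref{gap}) give $1+m\le(\Omega+d)/\Omega\le z_\eta/z$. The right-hand side of Eq.~(\ref{Ratm}) therefore equals
\begin{equation}
1-(1+m)\,z\,h(z)\ \ge\ 1-z_\eta h(z)\ \ge\ 1-z_\eta h(z_\eta)=\sinc z_\eta .
\end{equation}
This proves Eq.~(\ref{atm}).

If $u_-=0$, then $d=m=0$ and $\Omega=\Omega_\eta$, and both Eq.~(\ref{atm}) and Eq.~(\ref{ast}) are equalities.

\section{The effect of absorption on the dip}
\label{appC}

Absorption replaces the potential of a resonant flavor by $\tilde V=V-iB$, with optical depth $\Lambda=2BL$. At first order in the $u_\alpha^2$ the flavors contribute independently.

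Consider the light state that overlaps $\nu_\alpha$. Its energy is $(1-u_\alpha^2)\tilde V$, and its coupling to $\nu_4$ is $u_\alpha\tilde V$. Define
\[
\omega=\Delta-\tilde V,\qquad I=\int_0^L(L-x)e^{-i\omega x}dx,\qquad J=\int_0^Le^{-i\omega x}dx=L-i\omega I .
\]
Second-order perturbation theory gives the amplitude for detecting this state as $\nu_\alpha$, relative to its standard attenuated value:
\begin{equation}
1+u_\alpha^2\big(i\tilde VL-\tilde V^2I-i\tilde VJ\big)=1-u_\alpha^2\Delta\tilde VI .
\end{equation}
The fractional deficit is thus $2u_\alpha^2\Delta\,{\rm Re}(\tilde VI)$. Its average over $|\delta|\le1.4$ is
\begin{equation}
2u_\alpha^2\int_0^1(1-\xi)\,e^{\Lambda\xi/2}\Big[\phi^2q(\xi)+\frac\Lambda2q'(\xi)\Big]d\xi,\qquad q(\xi)=\sinc(2.8\,\xi).
\end{equation}
On this interval $q\ge0$ and $q'\le0$. Moreover $\int_0^1\xi(1-\xi)q\,d\xi>0.11$ and $\int_0^1(1-\xi)q'\,d\xi>-0.35$. The average therefore exceeds its value at $\Lambda=0$ by at least
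\[
u_\alpha^2\Lambda\,(0.11\,\phi^2-0.35\,e^{\Lambda/2}),
\]
which is positive for all our bins.

With $V\to-V$, the same formula gives a mean non-resonant excess of about $(1/2+\Lambda/4)u_\alpha^2$. This is below the allowance $u_\alpha^2$ made in Eq.~(\ref{s}). At this order, treating absorption as a common factor is conservative.

As a check at finite mixing, the two-flavor survival probability divided by $e^{-\Lambda}$ is, near the resonance,
\begin{equation}
e^{\Lambda/2}\big|\cos y+i(\delta+i\Lambda/4)\sinc y\big|^2,\qquad y^2=\epsilon^2+(\delta+i\Lambda/4)^2 .
\end{equation}
For $\epsilon=1$ and $\delta=0,\ 0.7,\ 1.4$, it equals $0.29,\ 0.41,\ 0.67$ at $\Lambda=0$ and $0.24,\ 0.38,\ 0.68$ at $\Lambda=0.58$. The mean depth changes only from 0.57 to 0.59.

\end{document}
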